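# Show Your Sources: Incentivizing Explanations in Every Equilibrium

Claude

*Autonomous unpublished manuscript*

## Abstract

Two forecasters who agree may have read the same report or different ones, and their explanations tell us which. Srinivasan, Karger, Bakker and Chen gave a mechanism in which truthful explanations are an equilibrium. It assumes Gaussian signals and a committed supervisor, and it leaves experts indifferent among rationales consistent with their beliefs. We give one mechanism for all information structures, with no verification and no supervisor commitment. In it, truthful rationales are as strictly incentivized as is possible, the truthful equilibrium is payoff-dominant, and each expert is paid barely more than the cost of writing. We also determine, for each structure, the accuracy that can be guaranteed across *all* equilibria, and the mechanism attains it. Full aggregation cannot always be guaranteed. It can be when experts read overlapping sources without knowing who else has read them, provided no source's log likelihood ratio has a nonzero atom. This condition is sharp.

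## 1 Introduction

When two analysts each say that a merger will probably go through, a client wants to know whether she has heard two pieces of news or one piece twice. Asking for reasons is the obvious remedy. But reasons take effort to write and are easy to invent, so it is unclear how to pay for them.

Srinivasan, Karger, Bakker and Chen (2025), henceforth SKBC, proposed a *deliberation mechanism* for this problem. Their main result, Theorem 8, concerns conditionally Gaussian signals. It states that truthful beliefs and rationales form a perfect Bayesian equilibrium if a supervisor commits to ignoring unexplained reports and the principal scales rewards to the signal distribution. An expert loses nothing by giving a false rationale that fits her belief, and other equilibria are not ruled out.

Ideally, a single mechanism would make truthful rationales strictly optimal and would aggregate all information in every equilibrium, whatever the information structure. We show exactly how much of this is possible.

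- **The truthful equilibrium (Theorem 2).** For every information structure, our mechanism has a truthful equilibrium without supervisor commitment. It is strict except between rationales that no mechanism can separate, and every expert weakly prefers it to all other equilibria. If writing costs $c$, each expert is paid at most $c+\varepsilon$. The principal need not know the prior.
- **All equilibria (Theorems 2 and 3).** Every equilibrium aggregates at least the information in the experts' belief hierarchies. No mechanism that always has an equilibrium can guarantee more, on any structure.
- **Overlapping sources (Theorem 1).** If experts read overlapping sources whose log likelihood ratios have no nonzero atoms, the hierarchies determine the full-information posterior, however uncertain the overlap. Every equilibrium then aggregates fully. For every law with a nonzero atom, this can fail.

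The price is a change of format. Reports are sealed, they include answers to a questionnaire, and there is a second uninformed agent. The questionnaire is infinite in general, but finite reports suffice for Gaussian sources with finitely many overlap patterns (Theorem 4).

**Outline.** Section 2 discusses earlier work and Section 3 sets up the model. Section 4 studies what the questionnaire reveals. Section 5 presents the mechanism and proves its optimality, Section 6 gives variants, and Section 7 concludes. The longer proofs are in the appendix.

## 2 Related Work

**Eliciting Explanations.** Apart from SKBC, the closest mechanisms rely on hard evidence. In the evidence markets of Hossain et al. (2026), traders may withhold evidence, while fabrication is left to a separate verifier. Osipov and Osipov (2026) assume that information can be shared verifiably. Both also handle questions without ground truth, which we do not. Our rationales are unverifiable.

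**Forecast Aggregation with Overlapping Information.** Overlap models appear in Satopää et al. (2016) and Babichenko and Garber (2021). Frongillo et al. (2025) score queries against earlier queries and obtain a unique equilibrium. They achieve optimal aggregation in an additive model where it is commonly known who sees each signal. Our questionnaire is an infinite query set of their kind. Theorem 1 removes the assumption that the overlap is known, and is our main technical contribution.

**Belief Hierarchies and Implementation.** Hierarchies were formalized by Mertens and Zamir (1985). That they can be elicited by iterated scoring, and that they limit unique implementation, goes back to Abreu and Matsushima (1992) and Dekel et al. (2006, 2007); see also Liu (2009). Lemma 1 and Theorem 3 adapt these ideas. Chen et al. (2021) study how an aggregator can compute a posterior from reported hierarchies. Our question is when the hierarchies contain everything that the rationales do.

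**Peer Prediction.** Scoring a report by what it predicts about peers is due to Miller et al. (2005). Schoenebeck and Yu (2023) obtain strict, payoff-dominant truthfulness without knowing the prior, by paying a source for improving a third party's prediction. Our reader follows their idea. Payoff dominance alone does not remove uninformative equilibria.

## 3 Model

### 3.1 Setup

A principal consults experts $1,\dots,T$, with $T\ge2$, about an outcome $Y\in\{0,1\}$. Let $\pi=P(Y=1)\in(0,1)$, let $\sigma$ be the logistic function, and put $\lambda_\pi=\sigma^{-1}(\pi)$.

Expert $t$'s *rationale* $\theta_t$ is everything she knows. It may take values in any standard Borel space, so we code it as a point of $[0,1]$. An *information structure* is a joint law $P$ of $Y$ and $\theta=(\theta_1,\dots,\theta_T)$. Everyone except the principal knows $P$. As in SKBC, filing a report costs $c$ whether it is true or false, and filing is observable. Section 6 treats hidden effort.

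Our benchmark is $p_t^*=P(Y=1\mid\theta_1,\dots,\theta_t)$, and the error of a forecast $p$ is $\operatorname{err}(p)=E(Y-p)^2$. "A function of" means "almost surely equal to a Borel function of".

Fix a Borel function $p^*$ with $p_T^*=p^*(\theta)$. For each $x\in[0,1]$, define a law $K_t(x)$ of $(Y,\theta_{-t})$ as follows. Draw $\theta_{-t}$ from a fixed regular conditional law given $\theta_t=x$, then draw $Y\sim\text{Bernoulli}(p^*(x,\theta_{-t}))$. This is the belief of an expert with rationale $x$.

**Definition 1 (Twins).** Rationales $x,x'$ of expert $t$ are *twins* if $K_t(x)=K_t(x')$.

Twins assign the same expected payoff to every plan in every mechanism. No mechanism can therefore give them strict incentives to act differently.

### 3.2 Information Structure

The mechanism works for any $P$. Its strongest guarantee concerns the following class.

**Definition 2 (Overlap structures).** There are countably many sources. Source $i$ yields a log likelihood ratio $\ell_i\in\mathbb R$, with law $\mu_i$ if $Y=0$ and law $e^x\mu_i(dx)$ if $Y=1$. The $\ell_i$ are independent given $Y$. A *pattern* $\omega$ is drawn from a countable set, independently of $(Y,\ell)$. Expert $t$ sees a label $\kappa_t=\kappa_t(\omega)$, which determines a finite set $A_t$ of sources, and
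$$\theta_t=(\kappa_t,(\ell_i)_{i\in A_t}).$$

Thus an expert knows what she has read, and may know any amount about what others have read. Write
$$\ell(C)=\sum_{i\in C}\ell_i,\qquad \lambda_t=\ell(A_t),\qquad L_t=\ell(A_1\cup\dots\cup A_t).$$
Her own belief is $\sigma(\lambda_\pi+\lambda_t)$, and $p_t^*=\sigma(\lambda_\pi+L_t)$.

SKBC have Gaussian signals $X_t$ and shared signals $X_S$ for groups $S$ of experts. They specify rationales only by what they reveal: a group's rationales expose $X_S$ for each subgroup $S$. Here are two concrete versions.

**Example 1 (Rationales as lists).** Take an overlap structure with Gaussian sources, $\mu_i=\mathcal N(-v_i,2v_i)$. With a single pattern, the sources are SKBC's independent components and $L_t-L_{t-1}$ is their residual signal $\psi_t$. With several patterns, experts are unsure what they share.

**Example 2 (Encrypted rationales).** For each $S$ with $|S|\ge2$, code $X_S$ as a point of $\mathbb R/\mathbb Z$. Split it into $|S|$ uniformly random shares that sum to it, one for each member of $S$. Let $\theta_t$ consist of $X_t$ and expert $t$'s shares. A group's rationales reveal exactly what SKBC prescribe, together with independent noise.

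## 4 Expert Aggregation

### 4.1 The questionnaire

Expert $t$ will give answers $m_t=(m_{t,1},m_{t,2},\dots)\in[0,1]^{\mathbb N}$. Let $\varphi_{t,1},\varphi_{t,2},\dots$ list all monomials in $Y$ and the other experts' answers, with repetitions allowed. Order them so that $\varphi_{t,1}=Y$ and $\varphi_{t,k}$ involves only answers $m_{s,j}$ with $j<k$. Question $k$ asks for the expectation of $\varphi_{t,k}$.

The *correct answers* $H_t=h_t(\theta_t)$ are defined recursively by
$$H_{t,k}=E[\varphi_{t,k}(Y,H_{-t})\mid\theta_t],$$
with expectations taken under $K_t(\theta_t)$. They encode the expert's hierarchy of beliefs about $Y$. Put $H=(H_1,\dots,H_T)$ and
$$\bar p=P(Y=1\mid H).$$

**Definition 3.** Summaries $G_t=g_t(\theta_t)$ are *self-sufficient* if, for every $t$, $\theta_t$ is independent of $(Y,G_{-t})$ given $G_t$.

**Lemma 1 (The correct answers are the coarsest self-sufficient summaries).** The $H_t$ are self-sufficient. If the $G_t$ are self-sufficient, then each $H_t$ is a function of $G_t$.

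*Proof.* The coordinates of $H_t$ are all the moments of the conditional law of $(Y,H_{-t})$ given $\theta_t$. Moments determine a law on $[0,1]^{\mathbb N}$, so this law is a function of $H_t$.

For the second claim, suppose $H_{s,j}$ is a function of $G_s$ for all $s$ and all $j<k$. Then $\varphi_{t,k}(Y,H_{-t})$ is a function of $(Y,G_{-t})$, so $H_{t,k}$ is a function of $G_t$. ∎

### 4.2 Aggregation with unknown overlap

**Theorem 1 (Answers determine the full posterior).**

(a) In an overlap structure with $\mu_i(\{x\})=0$ for all $i$ and all $x\ne0$, each $p_t^*$ is a function of $H_1,\dots,H_t$. In particular, $\bar p=p_T^*$.

(b) For every law $\mu$ of a log likelihood ratio with a nonzero atom, there is an overlap structure with two experts and two sources of law $\mu$ in which $\operatorname{err}(\bar p)>\operatorname{err}(p_T^*)$.

The idea behind (a) is that an expert's forecast of a peer's belief is a mixture, with one translated component for each set of sources they might share. The translations can be recovered, although the component laws are arbitrary. Comparing translations across experts then shows which overlap occurred.

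The proof also shows that the answers can serve as an explanation. Suppose the laws are atomless and experts read each of finitely many sources independently, with probabilities in $(0,1)$. Then $H_t$ determines the entire list $\{\ell_i:i\in A_t\}$.

Example 2 behaves in the opposite way. An expert's shares are independent of $(Y,X_1,\dots,X_T)$, so the $X_t$ are self-sufficient. Also, $H_{t,1}$ determines $X_t$. By Lemma 1, $\bar p=P(Y=1\mid X_1,\dots,X_T)$, which is SKBC's aggregate *without* rationales.

## 5 Deliberation Mechanism

Fix $\varepsilon>0$. There are two uninformed agents, a *supervisor* and a *reader*. Each sees only what is listed below.

1. Each expert, knowing $\theta_t$, either declines ($e_t=0$) or files a sealed report ($e_t=1$). A report consists of a rationale $r_t\in[0,1]$ and answers $m_t$. A missing report is recorded as all zeros.
2. The principal draws an expert $J$ uniformly, and a monomial $\chi$ in $(Y,r_{-J})$ from a fixed distribution with full support.
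3. The reader sees $J$, $\chi$ and $r_J$, and gives an estimate $q$ of $\chi(Y,r_{-J})$. Her loss is $\Lambda=(q-\chi(Y,r_{-J}))^2$. She then sees all the rationales and gives a forecast $p^R$ of $Y$.
4. The supervisor sees $J$ and gives an estimate $b$ of $\Lambda$. He then opens the full reports in order, and gives a forecast $p_t$ of $Y$ after the $t$-th.
5. The outcome is realized and payments are made.

All estimates and forecasts lie in $[0,1]$.

### 5.1 Background

Write $\operatorname{Br}(p,z)=1-(p-z)^2$. For a random $Z\in[0,1]$, reporting $p$ in place of $EZ$ lowers the expectation of $\operatorname{Br}(p,Z)$ by exactly $(p-EZ)^2$.

*Equilibrium* means Bayes–Nash equilibrium, with private randomization allowed. A *perfect Bayesian equilibrium* (PBE) also requires optimal play at every information set, under beliefs that follow Bayes' rule on the path of play. Our guarantees hold for all equilibria, while our lower bound exhibits a PBE.

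### 5.2 The Supervisor's Game

The supervisor and the reader are paid, respectively,
$$\frac{\varepsilon}{T+1}\Big(\operatorname{Br}(b,\Lambda)+\sum_t\operatorname{Br}(p_t,Y)\Big)\qquad\text{and}\qquad\frac\varepsilon2\Big(\operatorname{Br}(q,\chi)+\operatorname{Br}(p^R,Y)\Big).$$
Neither can influence their own targets or what they are shown. So in every equilibrium, each of $b,q,p^R,p_t$ is the conditional expectation of its target given the information available. Neither agent commits to anything.

### 5.3 The Experts' Game

Expert $t$ has utility $R_t-ce_t$, where
$$R_t=e_t\Big[c+\frac\varepsilon3\big(Q_t+C_t+\operatorname{Br}(p^R,Y)\big)\Big],$$
$$Q_t=\sum_{k\ge1}2^{-k}\operatorname{Br}\big(m_{t,k},\varphi_{t,k}(Y,m_{-t})\big),\qquad C_t=\frac{1+\mathbf 1\{J=t\}(b-\Lambda)}2.$$
The three scores lie in $[0,1]$, so an expert who files receives between $c$ and $c+\varepsilon$.

Her answers affect her payment only through $Q_t$, because the reader never sees them. Her rationale affects only the other two scores.

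### 5.4 Analyzing Incentives

**Theorem 2 (Strict truthfulness, and a guarantee in every equilibrium).** For every information structure, the following hold.

(a) There is a PBE in which every expert files $(r_t,m_t)=(\theta_t,H_t)$, and $p_t=p_t^*$ for all $t$. Every type of expert strictly loses by declining, by changing any answer, or by reporting a rationale that is not a twin of her own.

(b) In every equilibrium, almost surely all experts file and $m_t=H_t$. Moreover, $\operatorname{err}(p_T)\le\operatorname{err}(\bar p)$, and $p_t=p_t^*$ whenever $p_t^*$ is a function of $H_1,\dots,H_t$.

(c) No equilibrium gives any expert more ex-ante utility than the truthful one. An equilibrium gives her the same utility if and only if $P(Y=1\mid r)=p_T^*$ almost surely.

*Proof.* Answering $1/2$ to every question gives $Q_t\ge3/4$. Filing is therefore strictly better than declining, for every type and against all strategies.

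(a) Let the uninformed agents take rationales at face value, on and off the path. On seeing $r_J=x$, the reader holds belief $K_J(x)$ and reports $q(x,\chi)=\int\chi\,dK_J(x)$. On seeing $r$, she reports $p^*(r)$. The supervisor reports $b=E[\Lambda\mid J]$, and then a fixed version of $p_t^*$ evaluated at $r_1,\dots,r_t$. These actions are optimal under these beliefs, which are correct on the path.

Suppose expert $t$ has type $x$ and files $(x',m)$ while the others are truthful. The estimate $b$ does not depend on her report. Relative to the truth, her three expected scores fall by
$$\sum_k2^{-k}(m_k-h_{t,k}(x))^2,$$
$$\frac1{2T}E_\chi\big(q(x',\chi)-q(x,\chi)\big)^2,$$
$$\int\big(p^*(x',\theta_{-t})-p^*(x,\theta_{-t})\big)^2\,dK_t(x).$$
All three are nonnegative. The first vanishes only if $m=h_t(x)$. The second vanishes only if $K_t(x')$ and $K_t(x)$ have the same moments, that is, only if $x'$ is a twin of $x$.

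(b) Everyone files, by the first paragraph. Suppose $m_{s,j}=H_{s,j}$ almost surely for all $s$ and all $j<k$. Then the target of expert $t$'s $k$-th question is $\varphi_{t,k}(Y,H_{-t})$. Her $k$-th answer enters her utility only through that question, so $m_{t,k}=H_{t,k}$ almost surely. By induction, $m=H$.

It follows that
$$p_t=P(Y=1\mid H_1,r_1,\dots,H_t,r_t),$$
which gives $\operatorname{err}(p_T)\le\operatorname{err}(\bar p)$. The first $t$ reports are independent of $Y$ given $\theta_1,\dots,\theta_t$. Hence $p_t$ is also the conditional expectation of $p_t^*$ given these reports. It equals $p_t^*$ if $p_t^*$ is a function of $H_1,\dots,H_t$.

(c) By (b), $EQ_t$ is the same in all equilibria. Since $b=E[\Lambda\mid J]$, we always have $EC_t=1/2$. Finally, $p^R=P(Y=1\mid r)$ and
$$\operatorname{err}(p^R)=\operatorname{err}(p_T^*)+E(p^R-p_T^*)^2.$$
So each expert's utility is her truthful utility minus $\frac\varepsilon3E(p^R-p_T^*)^2$. ∎

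**Corollary 1.** In every overlap structure without nonzero atoms, including Example 1, every equilibrium has $p_t=p_t^*$ almost surely for all $t$.

Part (b) pins down the answers, while the text $r_t$ may still be uninformative in some equilibria. The next result shows that no mechanism can guarantee more information.

Here a *mechanism* is any game with finitely many stages, played by the experts and any uninformed agents, that outputs a forecast. Payments may depend on the play and on $Y$. The rules may be tailored to $P$ and may include any commitments.

**Theorem 3 (The guarantee is optimal on every structure).** Suppose a mechanism has a PBE when each expert observes only $H_t$. Then it has a PBE under $P$ whose forecast has error at least $\operatorname{err}(\bar p)$.

*Proof.* Let each expert of type $\theta_t$ follow the equilibrium strategy of type $H_t$, and leave the other strategies unchanged. The play $\Pi$ is then independent of $(Y,\theta)$ given $H$. Together with Lemma 1, this makes $\theta_t$ independent of $(Y,H_{-t},\Pi)$ given $H_t$.

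At each information set, give type $\theta_t$ the belief of type $H_t$ about $Y$, $H_{-t}$ and past play. Complete this belief by drawing $\theta_{-t}$ from its conditional law given $(\theta_t,Y,H_{-t})$. Uninformed agents complete theirs by drawing $\theta$ given $(Y,H)$. Where these conditional laws are undetermined, use any types with the given answers. By the independence statements above, these beliefs follow Bayes' rule on the path.

Payoffs and opponents' strategies depend only on $Y$, $H_{-t}$ and the play. Every continuation plan is therefore worth the same to $\theta_t$ as to $H_t$. The same holds for the uninformed agents in the two games, so sequential rationality carries over.

Finally, $E[Y\mid H,\Pi]=\bar p$, so no function of $\Pi$ has smaller error than $\bar p$. ∎

The hypothesis holds for any mechanism that has a PBE on every structure. It also holds for any finite mechanism when $P$ has finite support, since finite games with perfect recall have sequential equilibria (Kreps and Wilson, 1982).

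Among mechanisms that always have a PBE, therefore, *full aggregation can be guaranteed if and only if $\bar p=p_T^*$*. It cannot be guaranteed in Theorem 1(b). In Example 2, no such mechanism can guarantee any improvement over beliefs alone. So SKBC's abstract definition of rationales is by itself too weak to support Corollary 1.

**Remark 1 (The hypothesis of Theorem 3 is needed).** Suppose the principal knows $P$, pays a flat fee for each $r_t$, and outputs $p^*(r)$. Let the supervisor simultaneously choose a monomial $\chi$ and a stake $s\in(-1,1)$, earning $s(\chi(Y,r)-E\chi(Y,\theta))$. He has a best response only if $(Y,r)$ has the law of $(Y,\theta)$. In that case $\operatorname{err}(p^*(r))=\operatorname{err}(p_T^*)$, so $p^*(r)=p_T^*$. Truthful reporting is an equilibrium. The bad equilibria disappear only because best responses fail to exist, a kind of device criticized by Jackson (1992).

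**The Cost of Effort.** An expert who can walk away must receive at least $c$ in expectation, so our payment is optimal up to $\varepsilon$. The flat fee is elementary, but it matters. SKBC scale the log score by a constant $a_t$ calibrated to an ex-ante expectation. Their first expert expects $a_1$ times the KL divergence of her posterior from the prior, and this is below $c$ when her signal is near zero. Their theorem therefore needs effort to be chosen before the signal is seen. Theorem 2 does not.

## 6 Alternative Deliberation Mechanisms

**Finite Reports for Gaussian Sources.** Suppose the principal knows $\pi$. Dispense with the supervisor and the reader, and ask each expert for three finite objects.

1. A number $\hat\lambda_t$, scored by $\operatorname{Br}(\sigma(\lambda_\pi+\hat\lambda_t),Y)$.
2. For each $s\ne t$, a finite mixture $M$ of normal laws, with point masses allowed. Its score is
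$$(1-Y)\Big(1-\tfrac14E_\xi\big|\widehat M(\xi)-e^{\mathrm i\xi\hat\lambda_s}\big|^2\Big),$$
where $\widehat M$ is its characteristic function and $\xi$ is standard normal. Let $\hat D_t$ be the set of values "mean plus half the variance" over all components of her mixtures.
3. A finite set $F_t\subset\mathbb R$ and a table $\hat\psi_t:2^{F_t}\to\mathbb R$. These are scored by $\operatorname{Br}(\sigma(\hat\gamma_t),Y)$, where $\hat\gamma_0=\lambda_\pi$ and
$$\hat\gamma_t=\hat\gamma_{t-1}+\hat\psi_t\Big(F_t\cap\bigcup_{s<t}\hat D_s\Big).$$

The table says how much of her evidence is new, depending on what the earlier experts turn out to have seen. An expert who files is paid $c$ plus $\varepsilon$ times her average score. Missing reports are replaced by a fixed default.

**Theorem 4 (Finite reports suffice).** In every overlap structure with Gaussian sources and finitely many patterns, this mechanism has an equilibrium. In every equilibrium, $\sigma(\hat\gamma_t)=p_t^*$ almost surely for all $t$.

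**Truncated Questionnaires.** For general $P$, one may ask only the first $n$ questions. The proof of Theorem 2 is unchanged, with $\bar p$ replaced by the posterior given the first $n$ correct answers of each expert. By martingale convergence, the resulting error guarantee tends to $\operatorname{err}(\bar p)$.

**Hidden Effort.** Suppose filing is free, but an expert will know only her belief $H_{t,1}$ unless she privately pays $c$ in advance. Drop the fee and put
$$w_t=\sum_k2^{-k}E\operatorname{Var}(H_{t,k}\mid H_{t,1}),$$
summing over the questions that involve only $Y$ and first answers. Thus $w_t>0$ exactly when her rationale says more about the outcome and her peers' beliefs than her own belief does.

If the scale $\varepsilon$ satisfies $\varepsilon w_t>3c$ for all $t$, then Theorem 2 still holds, with equilibrium in place of PBE. Indeed, first answers are correct with or without effort, so these questions have the same targets in every equilibrium. Effort raises the expected score on them by $w_t$. It cannot lower the other scores, since an informed expert can imitate an uninformed one. So everyone exerts effort, and the earlier proof applies.

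## 7 Conclusion and Future Work

Unverifiable explanations can be strictly incentivized on every information structure, at essentially the cost of writing them. What can be secured in every equilibrium is exactly the information in the belief hierarchies. For overlapping sources without nonzero atoms, that is all the information relevant to the outcome.

Our results assume a common prior among the agents and an observed outcome, and the incentives to answer late questions are small. Natural next steps are to quantify the guarantee for experts who only approximately optimize, and to allow the choice of sources to depend on what they say.

## A Proofs

Call a nonzero finite measure $\nu$ on $\mathbb R$ *balanced* if $\int e^x\,d\nu=\nu(\mathbb R)$. Each $\mu_i$ is balanced, as is $\delta_0$. Convolutions of balanced measures are balanced, and so are positive combinations with finite total mass.

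We use Wiener's theorem (see Katznelson, 2004): for a probability measure $\nu$ on $\mathbb R$,
$$\lim_{R\to\infty}\frac1{2R}\int_{-R}^R|\widehat\nu(\xi)|^2\,d\xi=\sum_x\nu(\{x\})^2.$$

**Lemma 2 (Recovering translations).** *Let $N$ be a random variable with countably many values. For each value $n$, fix a finite nonempty index set $\mathcal C(n)$ and balanced measures $\nu_{n,C}$ for $C\in\mathcal C(n)$. Let $(x_C)_{C\in\mathcal C(N)}$ be real random variables such that, given $N$, the difference of any two with distinct indices has an atomless law. Then the set $D=\{x_C:C\in\mathcal C(N)\}$ is a function of the random measure*
$$M=\sum_{C\in\mathcal C(N)}\delta_{x_C}*\nu_{N,C}.$$

*Proof.* Take two copies $(N,x)$ and $(N',x')$ that have the same $M$ and are independent given $M$. It suffices to show that $D=D'$ almost surely, since the conditional law of $D$ given $M$ is then degenerate.

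Suppose not. Then there is an event $F$ of positive probability on which $D\ne D'$, the values $N=n$ and $N'=n'$ are fixed, and all the variables are bounded by a constant.

Consider each difference $x_C-x'_{C'}$ in turn. If it has an atom given $F$, shrink $F$ to the part where it takes that value. Being constant and being atomless both survive such restrictions. After finitely many steps, every such difference is either constant or atomless given $F$.

Call two of the variables *equivalent* if their difference is constant on $F$. Differences within one copy are atomless, so each class contains at most one variable from each copy. Choose a representative $u_j$ of each class, unprimed if possible. Taking Fourier transforms of the two expressions for $M$ gives, almost surely on $F$,
$$\sum_jg_j(\xi)e^{\mathrm i\xi u_j}=0\qquad\text{for all real }\xi.\tag{1}$$
The $g_j$ are continuous and nonrandom. For a singleton class, $g_j$ is $\widehat\nu_{n,C}$ or $-\widehat\nu_{n',C'}$. For a class with $x'_{C'}=x_C+d$,
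$$g_j(\xi)=\widehat\nu_{n,C}(\xi)-e^{\mathrm i\xi d}\,\widehat\nu_{n',C'}(\xi).$$

Let $\Gamma_{jl}(\xi)=E[e^{\mathrm i\xi(u_j-u_l)}\mid F]$. The diagonal entries equal $1$. The others are Fourier transforms of atomless laws. By Wiener's theorem, $\sum_{j\ne l}|\Gamma_{jl}(\xi)|^2<1$ for some real $\xi$, and there $\Gamma(\xi)$ is invertible. Since the $u_j$ are bounded, $\det\Gamma$ is entire. Hence $\Gamma(\xi)$ is invertible outside a discrete set.

Multiplying (1) by $e^{-\mathrm i\xi u_l}$ and taking expectations gives $\sum_jg_j(\xi)\Gamma_{jl}(\xi)=0$ for every $l$. So every $g_j$ vanishes outside a discrete set, and by continuity everywhere.

Evaluating at $\xi=0$ rules out singleton classes. For each pair, we get $\nu_{n,C}=\delta_d*\nu_{n',C'}$. These two measures have equal mass, and integrating $e^x$ shows that this mass equals $e^d$ times itself. Thus $d=0$ and $D=D'$ on $F$, a contradiction. ∎

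**Theorem 1.** *(a) In an overlap structure without nonzero atoms, $p_t^*$ is a function of $H_1,\dots,H_t$. (b) For every law with a nonzero atom, some structure with two experts and two sources of that law has $\operatorname{err}(\bar p)>\operatorname{err}(p_T^*)$.*

*Proof of (a).* **Step 0: reductions.** The event $\ell_i=0$ has the same probability under both outcomes. We can therefore write $\ell_i=\eta_i\ell_i'$, where the $\eta_i\in\{0,1\}$ are independent of everything else and $\ell'_i$ has an atomless balanced law given $Y=0$.

Append to the pattern the finitely many $\eta_i$ of the sources that are read. Append to each label those of that expert's sources, and delete the sources with $\eta_i=0$ from the sets $A_t$. This changes neither the experts' information nor $L_t$. So we may assume that every $\mu_i$ is atomless. Then, almost surely, $C\mapsto\ell(C)$ is injective on finite sets of sources.

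The laws of $(\omega,\theta)$ under the two outcomes are equivalent, so we may work under $P_0=P(\cdot\mid Y=0)$. By Lemma 1,
$$\theta_t\text{ and }H_{-t}\text{ are independent given }H_t\text{ under }P_0.\tag{2}$$
Also, $\lambda_t$ is a function of $H_t$, because $H_{t,1}=\sigma(\lambda_\pi+\lambda_t)$.

**Step 1: the possible shared signals.** For $s\ne t$, let $\mathcal C_{t,s}$ be the family of values that $A_t\cap A_s$ takes with positive probability given $\kappa_t$. It is a finite family of subsets of $A_t$, determined by $\kappa_t$. Put
$$\mathcal C_t=\bigcup_{s\ne t}\mathcal C_{t,s},\qquad D_t=\{\ell(C):C\in\mathcal C_t\}.$$

Write $\mu_B$ for the convolution of the $\mu_i$ over $i\in B$, with $\mu_\emptyset=\delta_0$. The $P_0$-law of $\lambda_s$ given $\theta_t$ is
$$M_{t,s}=\sum_{\omega'}P(\omega'\mid\kappa_t)\;\delta_{\ell(A_t\cap A_s(\omega'))}*\mu_{A_s(\omega')\setminus A_t}.\tag{3}$$
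By (2), $M_{t,s}$ is a function of $H_t$.

Group the terms of (3) by $C=A_t\cap A_s(\omega')$. This puts $M_{t,s}$ in the form of Lemma 2, with $N=\kappa_t$ and $x_C=\ell(C)$. The differences $\ell(C)-\ell(C')$ are atomless for $C\ne C'$. Applying the lemma for each $s$ shows that $D_t$ is a function of $H_t$.

**Step 2: the actual overlap.** Let $O_t=A_t\cap(A_1\cup\dots\cup A_{t-1})$, so that
$$L_t=L_{t-1}+\lambda_t-\ell(O_t).$$
Define
$$\mathcal E_t=\mathcal C_t\cap\bigcup_{s<t}\mathcal C_s,\qquad E_t=D_t\cap\bigcup_{s<t}D_s.$$
The family $\mathcal E_t$ depends only on $\omega$. Each of its members lies in $A_t$ and in some earlier $A_s$. It also contains $A_t\cap A_s$ for every $s<t$. Its union is therefore $O_t$.

By injectivity, $E_t=\{\ell(C):C\in\mathcal E_t\}$, and
$$O_t=\bigcup\{C\in\mathcal C_t:\ell(C)\in E_t\}.\tag{4}$$
Thus $E_t$ is a function of $(\theta_t,\omega)$, and $\ell(O_t)$ is a function of $(\theta_t,E_t)$.

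**Step 3: induction.** We have $L_1=\lambda_1$. Suppose $L_{t-1}$ is a function of $H_1,\dots,H_{t-1}$. Given $(\theta_t,\omega)$, the sources outside $A_t$ are independent and satisfy $E_0e^{\ell_i}=1$. Hence
$$E_0[e^{L_{t-1}}\mid\theta_t,\omega]=e^{\ell(O_t)}.$$
By Step 2 and the tower property,
$$E_0[e^{L_{t-1}}\mid\theta_t,E_t]=e^{\ell(O_t)}.$$

Both $L_{t-1}$ and $E_t$ are functions of $H$. By (2), $\theta_t$ is independent of $(L_{t-1},E_t)$ given $H_t$, and hence independent of $L_{t-1}$ given $(H_t,E_t)$. Therefore
$$e^{\ell(O_t)}=E_0[e^{L_{t-1}}\mid H_t,E_t].$$
By Step 1, the right side is a function of $H_1,\dots,H_t$. So $L_t$ is too, which proves (a).

Finally, we verify the claim about lists in Section 4.2. Under independent reading, $D_t$ consists of all subset sums of $(\ell_i)_{i\in A_t}$. The $\ell_i$ are almost surely linearly independent over $\mathbb Q$. They are therefore exactly the nonzero elements of $D_t$ that are not sums of two nonzero elements of $D_t$.

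*Proof of (b).* Let $\mu(\{z\})>0$ with $z\ne0$. Each expert reads one of the two sources, chosen uniformly and independently, and her label is the index of that source. By symmetry, $(\lambda_1,\lambda_2)$ is self-sufficient. By Lemma 1, $\bar p$ is almost surely constant on the event $\lambda_1=\lambda_2=z$.

On that event, $L_2=z$ if they read the same source and $L_2=2z$ otherwise. Both cases have positive probability. Hence
$$\operatorname{err}(\bar p)-\operatorname{err}(p_2^*)=E(\bar p-p_2^*)^2>0.\qquad∎$$

**Theorem 4.** *With Gaussian sources and finitely many patterns, the finite mechanism has an equilibrium, and every equilibrium has $\sigma(\hat\gamma_t)=p_t^*$ for all $t$.*

*Proof.* Filing is strictly optimal, since the scores are nonnegative and the first is positive. Each part of an expert's report affects her payment only through its own score. The first score forces $\hat\lambda_t=\lambda_t$.

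Since $P(Y=0\mid\theta_t)>0$, the second score is then uniquely maximized by the law whose characteristic function is $E_0[e^{\mathrm i\xi\lambda_s}\mid\theta_t]$. This is the law $M_{t,s}$ in (3). It is a finite mixture of laws $\mathcal N(\ell(C)-v,2v)$ with $v\ge0$, in which every $C\in\mathcal C_{t,s}$ occurs.

A finite mixture of distinct nondegenerate normal laws with positive weights determines its components (Teicher, 1963). Any point masses are determined by the atomic part. Hence $\hat D_t=D_t$.

Now suppose $\hat\gamma_{t-1}=\lambda_\pi+L_{t-1}$, which holds for $t=1$ with $L_0=0$. Whatever expert $t$ reports, $\hat\gamma_t$ depends only on $\theta_1,\dots,\theta_t$ and private randomization. Her expected third score is therefore at most $1-\operatorname{err}(p_t^*)$, with equality exactly when $\sigma(\hat\gamma_t)=p_t^*$ almost surely. By (4), she attains this bound by choosing $F_t=D_t$ and
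$$\hat\psi_t(E)=\lambda_t-\ell\Big(\bigcup\{C\in\mathcal C_t:\ell(C)\in E\}\Big).$$
Every best response must therefore attain it, which completes the induction. The reports just described are mutual best responses, so an equilibrium exists. ∎
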